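\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Kt}{\mathcal K_\epsilon^N}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Singular integrals and Zygmund dilations]
{A short proof of the $L^p$ boundedness of singular integrals associated with Zygmund dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han, Li, Lin and Tan that singular
integrals associated with Zygmund dilations are bounded on $L^p(\R^3)$,
$1<p<\infty$. It consists of one pointwise estimate followed by the classical
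Littlewood--Paley and vector-valued maximal inequalities. It bounds the
truncated operators uniformly, uses no mixed differences of the kernel, and
needs only the cancellation condition under which those authors proved
$L^2$ boundedness.
\end{abstract}

\maketitle

\section{Introduction}

Han, Li, Lin and Tan \cite{HLLT} described by explicit kernel conditions a
class of convolution operators adapted to the Zygmund dilations
$(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3)$, $s,t>0$, and proved that these
operators are bounded on $L^p(\R^3)$, $1<p<\infty$. Our aim is to give a short
proof of this theorem, under weaker hypotheses.

We begin with the background. R.~Fefferman and Stein \cite{RFS} extended the
theory of convolution singular integrals to independent dilations of the
factors of a product space, and Journ\'e \cite{J} removed the convolution
structure. For linked dilations such as Zygmund's, Nagel and Wainger \cite{NW}
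obtained $L^2$ bounds for homogeneous kernels, and Ricci and Stein \cite{RS}
obtained $L^p$ bounds for sums of dilated smooth functions. Weighted estimates
in the Zygmund case are due to R.~Fefferman and Pipher \cite{FP}.

The kernels of \cite{HLLT} are only H\"older continuous. The proof given there
has four parts: a bound for the Fourier transform of the kernel, a
Littlewood--Paley inequality for Zygmund dilations deduced from \cite{RS}, a
kernel estimate in eight cases, and an almost orthogonality lemma. Hyt\"onen,
Li, Martikainen and Vuorinen \cite{HLMV} later gave a second proof, with
weights and for non-convolution operators, through a dyadic representation
theorem.

To state the conditions compactly, fix $0<\theta_1\le1$ and $0<\theta_2<1$. Let
$T\subset\{1,2,3\}$ and let $F$ be a function of the variables $x_i\ne0$,
$i\in T$. We say that $F$ is \emph{controlled by} $W$ if
\begin{equation}\label{control}
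|F(x)|\le\frac{W(x)}{\prod_{i\in T}|x_i|},\qquad
|F(x+he_k)-F(x)|\le\Big|\frac h{x_k}\Big|^{\theta_1}
\frac{W(x)}{\prod_{i\in T}|x_i|}
\end{equation}
for $k\in T$ and $|h|\le|x_k|/2$. When $T=\emptyset$ this means $|F|\le W$. Put
\[
D(x)=\Big(\Big|\frac{x_1x_2}{x_3}\Big|+\Big|\frac{x_3}{x_1x_2}\Big|\Big)^{-\theta_2}.
\]
Then $D\le1$, and
\begin{equation}\label{D}
\int_\R D(x)\frac{dx_i}{|x_i|}
=2\int_0^\infty(t+t^{-1})^{-\theta_2}\frac{dt}t<\infty,\qquad i=1,2,3.
\end{equation}
An \emph{annulus} is a set $\{u\in\R:\delta\le|u|\le r\}$ with
$0<\delta\le r<\infty$. For a function $\K$ on $\{x_1x_2x_3\ne0\}$ we consider
the following conditions, with $C$ independent of the annuli.
\begin{itemize}
\item[(R)] $\K$ is controlled by $CD$.
\item[(C1)] The integral of $\K$ in any two or three of its variables, over a
product of annuli, is controlled by $C$.
\item[(C2)] The same holds for the sets of variables $\{x_2,x_3\}$ and
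$\{x_1,x_2,x_3\}$, and $\int_{\delta\le|x_1|\le r}\K\,dx_1$ is controlled by
$CD(\delta,x_2,x_3)+CD(r,x_2,x_3)$.
\end{itemize}
Let (C2$'$) be (C2) with $x_1$ and $x_2$ interchanged. These are the conditions
with the same labels in \cite{HLLT},\footnote{We use the numbering of
arXiv:1708.05525. The factor $|x_3|^{\gamma\theta_1}$ printed there in
(C2$'$.b) should be $|x_3|^{\gamma\theta_1+1}$, as dilation invariance
requires.} except that (R) there also bounds mixed differences. By \eqref{D},
each of (C2) and (C2$'$) implies (C1).

Let $\Kt$ be $\K$ multiplied by the indicator of
$\{\epsilon_i\le|x_i|\le N_i,\ i=1,2,3\}$. Throughout, $1<p<\infty$, and $A$
depends only on $C,\theta_1,\theta_2$ and $p$.

\begin{thm}\label{T1}
If $\K$ satisfies {\rm(R)} and {\rm(C1)}, then $\|\Kt*f\|_p\le A\|f\|_p$ for
all $f\in L^p(\R^3)$ and all $0<\epsilon_i\le N_i<\infty$.
\end{thm}

\begin{thm}\label{T2}
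Let $\K$ satisfy {\rm(R)} and one of {\rm(C1)}, {\rm(C2)}, {\rm(C2$'$)}.
Suppose that the integrals
\begin{equation}\label{limits}
\int_{[-1,1]^S}\Kt(x)\prod_{i\in S}dx_i,\qquad S=\{1,2,3\},\ \{2,3\},\ \{1,3\},
\end{equation}
converge almost everywhere as all $\epsilon_i\to0$ and $N_i\to\infty$. Then for
every $f\in L^p(\R^3)$ the limit $\K*f=\lim\Kt*f$ exists in $L^p$, and
$\|\K*f\|_p\le A\|f\|_p$.
\end{thm}

Under (C2) or (C2$'$), Theorem \ref{T2} gives the main result of \cite{HLLT},
Theorem 1.3 there. Under (C1), that paper proves the case $p=2$ of our two
theorems (its Theorem 1.1 and Corollary 1.2). We know of no earlier statement
for $p\ne2$ under (C1) alone.

There is also a version for distributions. A \emph{normalized bump function}
(n.b.f.) on $\R^n$ is a smooth $\phi$ supported in the unit ball with
$|\phi|,|\nabla\phi|\le1$. A \emph{bump of radius $r$} is a function
$\phi(u/r)$ with $\phi$ an n.b.f.\ on $\R$. A function satisfying (R) is locally
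integrable off the $x_1$- and $x_2$-axes. We say that a distribution $\K$
satisfies (R) if it is given there by such a function. Condition (C3) requires
the following for all $r,r_1,r_2,r_3>0$ and every n.b.f.\ $\phi$ in the
appropriate dimension.
\begin{itemize}
\item[(C3.a)] $|\langle\K,\phi(x_1/r_1,x_2/r_2,x_3/(r_1r_2))\rangle|\le C$.
\item[(C3.b)] On $\R^2\setminus\{0\}$, the distribution
$\int\K\,\phi(x_1/r)\,dx_1$ is a function controlled by $CD(r,x_2,x_3)$.
\item[(C3.c)] On $\R\setminus\{0\}$, the distribution
$\iint\K\,\phi(x_2/r_2,x_3/r_3)\,dx_2dx_3$ is a function controlled by $C$.
\end{itemize}
Interchanging $x_1$ and $x_2$ gives (C3$'$).

\begin{thm}\label{T3}
A distribution $\K$ satisfies $\|\K*f\|_p\le A\|f\|_p$ for all
$f\in C_c^\infty(\R^3)$ in each of the following cases:
\begin{itemize}
\item[(a)] it satisfies {\rm(R)} and either {\rm(C3)} or {\rm(C3$'$)};
\item[(b)] it is the limit of a sequence of truncations of a function
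satisfying {\rm(R)} and one of {\rm(C1)}, {\rm(C2)}, {\rm(C2$'$)}.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{T3} contains \cite[Theorem 1.4]{HLLT}, with two conventions of its
proof made explicit. In (a), the function represents the distribution wherever
its bound is locally integrable. In (b), the distribution is a limit of
truncations. Agreement off the coordinate planes alone would not suffice: the
distribution $\delta(x_1)\delta(x_2)e^{\mathrm ix_3}(1+|x_3|)^{-1}$ vanishes
there and satisfies (C3.a), but its Fourier transform is unbounded.
\end{rem}

Our proof treats $\K$ as a kernel with three independent dilations. This is
possible because \eqref{D} already bounds every integral of $\K$ in a single
variable. We then convolve the kernel with a product of three compactly
supported functions of mean zero, and use the cancellation of just one factor.
This replaces the eight cases of \cite{HLLT} by a single estimate. No separate
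$L^2$ bound and no almost orthogonality are needed, and we do not use the
boundedness theorems of \cite{RFS,J,RS}.

The general scheme is not new. Combining a square function with a maximal bound
for the smoothed kernel goes back to \cite{RFS}, and is also the scheme of
\cite{HLLT}. Testing subsets of the variables against bumps is how Nagel, Ricci
and Stein \cite{NRS} define product kernels. Reduction to the product setting is
the strategy of \cite{RS}, and Li and Martikainen \cite{LM} point out that
unweighted estimates permit the use of three-parameter tools. Our contribution
is a short way to carry this out from the hypotheses above, sharp truncations
included.

Section 2 proves Theorems \ref{T1} and \ref{T2}, and Section 3 proves Theorem
\ref{T3}. Section 4 contains two examples.

\section{$L^p$ boundedness of the truncated integrals and their limit}

We use two classical tools, for which see \cite[Sections 2.1, 5.6 and 6.1]{G}.

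The first is the maximal function. Let $\M=M_1M_2M_3$, where $M_i$ is the
Hardy--Littlewood operator in $x_i$. If $\Phi_1,\Phi_2,\Phi_3\ge0$ are even and
nonincreasing on $[0,\infty)$, then
$|(\Phi_1\otimes\Phi_2\otimes\Phi_3)*g|\le\prod_i\|\Phi_i\|_1\,\M g$. The
inequality of C.~Fefferman and Stein, applied in each variable, gives
\begin{equation}\label{FS}
\Big\|\Big(\sum_n|\M g_n|^2\Big)^{1/2}\Big\|_p
\lesssim\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_p .
\end{equation}

The second is the Littlewood--Paley inequality. Suppose that
$\psi\in C_c^\infty(\R)$ has integral zero and that
$\widehat\psi(\xi)=\int\psi(u)e^{-\mathrm iu\xi}du\ne0$ for $1/2\le|\xi|\le2$.
For $\bj\in\Z^3$ put $\psi_\bj(x)=\prod_{i=1}^32^{-j_i}\psi(2^{-j_i}x_i)$. Then
\begin{equation}\label{LP}
\|f\|_p\approx\Big\|\Big(\sum_{\bj\in\Z^3}|\psi_\bj*f|^2\Big)^{1/2}\Big\|_p,
\qquad f\in L^2\cap L^p .
\end{equation}
(The upper bound for the square function holds for every Schwartz function of
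integral zero. The lower bound follows by duality from
$f=\sum\chi_\bj*\psi_\bj*f$, where $\widehat\chi\,\widehat\psi$ generates a
smooth dyadic partition of unity.) Fix such a $\psi$ which is a bump of radius
$1$, for instance the derivative of a small even nonnegative function supported
in $[-\frac12,\frac12]$. Note that \eqref{LP} also holds for $\psi*\psi$.

All three theorems will follow from the next proposition.

\begin{pro}\label{P}
Let $L$ be a distribution on $\R^3$, and let each of $E_1,E_2,E_3$ be an annulus
or all of $\R$. Suppose that for every partition $\{1,2,3\}=S\cup T$ and all
bumps $\phi_i$, $i\in S$, of arbitrary radii, there is a function $F$ controlled
by a fixed constant $B$ such that
\begin{equation}\label{H}
\langle L,\phi_1\otimes\phi_2\otimes\phi_3\rangle
=\int F(u)\prod_{i\in T}\mathbf 1_{E_i}(u_i)\phi_i(u_i)\,du_i
\end{equation}
for all $\phi_i\in C_c^\infty(\R\setminus\{0\})$, $i\in T$. Then
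\begin{equation}\label{size}
|L*f(x)|\le C_fB\prod_{i=1}^3(1+|x_i|)^{-1}
\qquad\text{for } f=f_1\otimes f_2\otimes f_3,\ f_i\in C_c^\infty(\R),
\end{equation}
and $\|L*f\|_p\le C_{p,\theta_1}B\|f\|_p$ for all $f\in C_c^\infty(\R^3)$. The
constants do not depend on $L$ or on the sets $E_i$.
\end{pro}

\begin{proof}
The hypothesis is preserved, with the same $B$, if $L$ is replaced by
$t_1t_2t_3L(t_1x_1,t_2x_2,t_3x_3)$ and $E_i$ by $t_i^{-1}E_i$, for any $t_i>0$.
So in \eqref{size} we may assume that the $f_i$ are bumps of radius $1$.

Fix $x$ and take $S=\{i:|x_i|\le2\}$. For $i\in S$, the function
$\frac13f_i(x_i-\cdot)$ is a bump of radius $3$. For $i\in T$, the function
$f_i(x_i-\cdot)$ is supported where $|u_i-x_i|\le1<|x_i|/2$. Hence
\begin{equation}\label{rep}
L*f(x)=3^{|S|}\int F(u)\prod_{i\in T}\mathbf 1_{E_i}(u_i)f_i(x_i-u_i)\,du_i ,
\end{equation}
and the first inequality in \eqref{control} gives \eqref{size}.

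Now let $f_1=f_2=f_3=\psi$. Call $k$ \emph{good} if $|x_k|>2$ and $x_k$ is at
distance more than $1$ from the boundary $\partial E_k$. For good $k$, the
factor $\mathbf 1_{E_k}$ is constant on the support of $\psi(x_k-\cdot)$. Since
$\int\psi=0$, we may then subtract from $F$ in \eqref{rep} its value at
$u_k=x_k$. By the second inequality in \eqref{control}, this improves
\eqref{size} by the factor $|x_k|^{-\theta_1}$. We do this once, for the good
$k$ with $|x_k|$ largest, if there is one. It follows that
\[
|L*\psi_{\mathbf 0}(x)|\lesssim
B\prod_{i=1}^3(1+|x_i|)^{-1}\prod_{i\ \mathrm{good}}|x_i|^{-\theta_1/3}
\lesssim B\prod_{i=1}^3\Phi_i(x_i),
\]
where
\[
\Phi_i(s)=(1+|s|)^{-1-\theta_1/3}
+\sum_{a\in\partial E_i}\frac{\mathbf 1_{\{|s|\le1+|a|\}}}{1+|a|}.
\]
Here the first term of $\Phi_i$ covers the cases where $i$ is good or
$|x_i|\le2$, and the sum covers the case $|x_i-a|\le1$. Each $\Phi_i$ is even
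and nonincreasing on $[0,\infty)$, and $\|\Phi_i\|_1\le6/\theta_1+8$ because
$\partial E_i$ has at most four points. Thus
$|(L*\psi_{\mathbf 0})*g|\lesssim B\M g$. By dilation invariance, the same holds
with any $\psi_\bj$ in place of $\psi_{\mathbf 0}$.

Let $f$ be a finite sum of products $f_1\otimes f_2\otimes f_3$. Then
$L*f\in L^2\cap L^p$ by \eqref{size}, and
\[
|(\psi*\psi)_\bj*(L*f)|=|(L*\psi_\bj)*(\psi_\bj*f)|\lesssim B\M(\psi_\bj*f).
\]
Applying \eqref{LP} for $\psi*\psi$, then \eqref{FS}, then \eqref{LP} for
$\psi$, we get
\[
\|L*f\|_p\lesssim B\Big\|\Big(\sum_\bj|\M(\psi_\bj*f)|^2\Big)^{1/2}\Big\|_p
\lesssim B\|f\|_p .
\]
Every test function is a limit in $C_c^\infty(\R^3)$ of such sums, so Fatou's
lemma completes the proof.
\end{proof}

\begin{lem}\label{L}
Let $\K$ satisfy {\rm(R)} and {\rm(C1)}, and let $S\subset\{1,2,3\}$. For
$i\in S$ let $E_i$ be an annulus and $\phi_i$ a bump. Then
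\[
\int\K(x)\prod_{i\in S}\mathbf 1_{E_i}(x_i)\,dx_i
\qquad\text{and}\qquad
\int\K(x)\prod_{i\in S}\mathbf 1_{E_i}(x_i)\phi_i(x_i)\,dx_i
\]
are controlled by a constant depending only on $C$ and $\theta_2$.
\end{lem}

\begin{proof}
For the first integral, the claim follows from (R) if $|S|=0$, from (R) and
\eqref{D} if $|S|=1$, and from (C1) if $|S|\ge2$.

In the second we may assume that $E_i\subset[-r_i,r_i]$, where $r_i$ is the
radius of $\phi_i$. Write $\phi_i=\phi_i(0)+\rho_i$. Then
$\int_{E_i}|\rho_i(u)|\,du/|u|\le2$. Expand the product over $i\in S$. In each
term, integrate first in the variables that carry a constant $\phi_i(0)$. By the
first part, the result is controlled by a constant. Each remaining integration,
against some $\rho_i\mathbf 1_{E_i}$, at most doubles that constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L} and Fubini's theorem, Proposition \ref{P} applies to $L=\Kt$
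with $E_i=\{\epsilon_i\le|u|\le N_i\}$. Since $\Kt\in L^1$, the bound extends
from test functions to $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In all cases (C1) holds. By Theorem \ref{T1} and density, it suffices to prove
convergence in $L^p$ for $f=f_1\otimes f_2\otimes f_3$ with
$f_i\in C_c^\infty(\R)$. By \eqref{size}, the functions $\Kt*f$ have a common
majorant in $L^p$, so it suffices to prove convergence at each point $x$.

Write $f_i(x_i-u)=f_i(x_i)\mathbf 1_{[-1,1]}(u)+\rho_i(u)$, so that
$\int|\rho_i(u)|\,du/|u|<\infty$. Then
\[
\Kt*f(x)=\sum_{S\subset\{1,2,3\}}\ \prod_{i\in S}f_i(x_i)
\int\bigg(\int_{[-1,1]^S}\Kt(u)\prod_{i\in S}du_i\bigg)
\prod_{i\notin S}\rho_i(u_i)\,du_i .
\]
By Lemma \ref{L}, the inner integral is $O(\prod_{i\notin S}|u_i|^{-1})$
uniformly in $\epsilon$ and $N$. It also converges almost everywhere. For the
three sets in \eqref{limits} this is the hypothesis. For the other sets, $\K$ is
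absolutely integrable over $[-1,1]^S$: use \eqref{D} if $|S|=1$, and
$D(u)\le|u_1u_2/u_3|^{\theta_2}$ if $S=\{1,2\}$. Dominated convergence finishes
the proof.
\end{proof}

\section{$L^p$ estimates for distribution kernels}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (b), $\K*f$ is a pointwise limit of functions $\Kt*f$, so Theorem
\ref{T1} and Fatou's lemma apply.

In case (a) we may assume (C3), by symmetry. We check \eqref{H} for $L=\K$ and
$E_i=\R$. Let $r_i$ be the radius of $\phi_i$ for $i\in S$. When $1\in S$, let
$H(x_2,x_3)$ be the function given by (C3.b) for the bump $\phi_1$.

If $|S|\le1$, the support of $\phi_1\otimes\phi_2\otimes\phi_3$ misses the
coordinate axes, and \eqref{H} follows from (R) and \eqref{D}. If $S=\{1,i\}$,
then $F=\int H\phi_i\,dx_i$ is controlled by a constant, by \eqref{D}. If
$S=\{2,3\}$, apply (C3.c) at the scales $2r_2,2r_3$.

It remains to treat $S=\{1,2,3\}$, where (C3.a) requires linked radii. Let
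$\rho=\min(r_2,r_3/r_1)$. Fix a smooth $\eta$ with
$\mathbf 1_{[-1,1]}\le\eta\le\mathbf 1_{[-2,2]}$, and put
$\chi(x_2,x_3)=\eta(x_2/\rho)\,\eta(x_3/(r_1\rho))$. The function
$\phi_1\phi_2\phi_3\chi$ is a bounded multiple of an n.b.f.\ dilated to the
scales $(2r_1,4\rho,8r_1\rho)$. Its pairing with $\K$ is therefore bounded, by
(C3.a).

The rest of the pairing is $\iint H\phi_2\phi_3(1-\chi)\,dx_2dx_3$. Put
$s=|x_2|/\rho$ and $t=|x_3|/(r_1\rho)$. Where the integrand is nonzero we have
$\max(s,t)>1$. We also have $\min(s,t)\le1$ there, since $\rho=r_2$ or
$r_1\rho=r_3$. As $D(r_1,x_2,x_3)=(s/t+t/s)^{-\theta_2}$, the absolute value of
this integral is at most
\[
8C\int_0^1\!\!\int_1^\infty\Big(\frac st\Big)^{\theta_2}\frac{dt}t\frac{ds}s
=\frac{8C}{\theta_2^2}.
\]
So \eqref{H} holds in every case, and Proposition \ref{P} applies.
\end{proof}

\section{Examples and applications}

Section 2 used only three properties of $D$: it is bounded, its integrals in
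\eqref{D} are bounded, and $D/|x_1x_2|$ is integrable over $|x_1|,|x_2|\le1$ for
each $x_3\ne0$. Theorems \ref{T1} and \ref{T2} therefore remain true for
$D=(t+t^{-1})^{-1}$, where $t=|x_1|^\alpha|x_2|^\beta/|x_3|$ and
$\alpha,\beta>0$. The kernel of Nagel and Wainger \cite{NW},
\[
\K(x)=\sgn(x_1x_2)\frac{|x_1|^{\alpha-1}|x_2|^{\beta-1}}
{|x_1|^{2\alpha}|x_2|^{2\beta}+x_3^2}
=\frac{(t+t^{-1})^{-1}}{x_1x_2|x_3|},
\]
satisfies (R) with this $D$, because $|x_i\partial_i\K|\lesssim|\K|$. It is odd
in $x_1$ and in $x_2$, so the integrals in (C1) and \eqref{limits} vanish. Hence
it defines a bounded operator on $L^p$ for all $\alpha,\beta>0$. The case
$\alpha=\beta=1$ is treated in \cite[Section 4]{HLLT}, where the extension is
indicated without proof.

Finally, (C1) is strictly weaker than (C2) and (C2$'$). The kernel
\[
\K(x)=\frac{|x_1|^{\mathrm i}\sgn x_3}{x_1^2x_2^2+x_3^2}
\]
satisfies (R) with the original $D$. All its integrals over annuli in $x_3$
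vanish. The remaining integral in (C1) is
\[
G(x_3)=\frac4{x_3}\int_{\delta_1}^{r_1}s^{\mathrm i}
\Big(\arctan\frac{r_2s}{|x_3|}-\arctan\frac{\delta_2s}{|x_3|}\Big)\frac{ds}s .
\]
Each arctangent is bounded and monotone in $s$. Integration by parts gives
$|G|\lesssim|x_3|^{-1}$, and differentiation under the integral then gives
$|G'|\lesssim|x_3|^{-2}$. So (C1) holds and Theorem \ref{T2} applies.

On the other hand, letting $\delta\to0$ and $r\to\infty$ shows that (C2) forces
$\int_\R\K\,dx_1=0$, and that (C2$'$) forces $\int_\R\K\,dx_2=0$. Both fail
here: the second integral equals $\pi|x_1|^{\mathrm i-1}/x_3$, and the first is
a nonzero multiple of
$\int_0^\infty s^{\mathrm i}(1+s^2)^{-1}ds=\pi/(2\cosh(\pi/2))$.

\end{document}
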